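\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{fact}[prop]{Fact}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\Un}{\operatorname{U}}
\newcommand{\tr}{\operatorname{tr}}
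\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\hyp}{\mathrm{hyp}}

\begin{document}

\title{Homotopy classes of positive loops \\ in the symplectic group $\Sp(2n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A path in the linear symplectic group $\Sp(2n)$ is positive if it is generated by a positive definite quadratic Hamiltonian. In 1997 Lalonde and McDuff asked whether two homotopic positive loops are always homotopic through positive loops. McDuff later conjectured that they are, and proofs have been offered for $\Sp(4)$ and for all $n$. We show that the answer is negative for every $n \ge 2$, and we find all the exceptions.

Let $\cP_{n,k}$ be the space of based positive loops of degree $k \ge n$. It is connected for $k>n$. In the minimal degree $k=n$ it has two components if $n \ge 3$ and infinitely many if $n=2$. In this last case we also find the weak homotopy type: one component is weakly contractible and each of the others is equivalent to $\Ss^1\times\Ss^2$.

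The plan of the proof comes from the work of Alves, Goulart and Saldanha on locally convex curves. A loop has an \textit{itinerary}, and a single event of the right kind in the itinerary makes the loop flexible. Here that event is a passage through a hyperbolic matrix.
\end{abstract}

\section{Introduction}
\label{section:intro}

Let $J$ be the standard complex structure on $V=\RR^{2n}$, set $\omega(u,v)=\langle Ju,v\rangle$ and let $G=\Sp(2n)$ be the group of linear maps preserving $\omega$. A smooth path $\Phi$ in $G$ satisfies
\[ \Phi'(t)=JS(t)\Phi(t) \]
for a unique symmetric matrix $S(t)$, its \emph{Hamiltonian}. The path is \emph{positive} if $S(t)$ is positive definite for all $t$. Such paths appear in Krein's stability theory and in convex Hamiltonian dynamics \cite{Ekeland,LM}.

The \emph{degree} identifies $\pi_1(G)=\pi_1(\Un(n))$ with $\ZZ$. Let $\cP_{n,k}$ be the space of positive paths $\Phi:[0,1]\to G$ with $\Phi(0)=\Phi(1)=I$ and degree $k$, with the $C^\infty$ topology. Two loops are \emph{positively homotopic} if they lie in the same path component of this space. Write $R(\theta)$ for the rotation of the plane by $\theta$. The following is classical (see Fact~\ref{fact:itinerary}).

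\begin{fact}
\label{fact:nonempty}
The space $\cP_{n,k}$ is nonempty if and only if $k\ge n$. It then contains the circle action
\begin{equation}
\label{equation:standard}
t\mapsto R(2\pi(k-n+1)t)\oplus R(2\pi t)\oplus\cdots\oplus R(2\pi t).
\end{equation}
\end{fact}

The positive homotopy classes of positive loops form a semigroup, the \emph{positive fundamental group} of Lalonde and McDuff \cite{LM}. They asked whether it injects into $\pi_1(G)$, that is, whether every $\cP_{n,k}$ is connected. McDuff \cite{McDuff} conjectured that it does (see also \cite{WZ}, Section~1). Our main result answers the question.

\begin{theo}
\label{theo:main}
Let $k\ge n\ge 1$.
\begin{enumerate}
\item If $k>n$ or $n=1$, the space $\cP_{n,k}$ is connected.
\item If $n\ge 3$, the space $\cP_{n,n}$ has exactly two connected components.
\item The space $\cP_{2,2}$ has infinitely many connected components. It has the weak homotopy type of
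\[ \{\mathrm{point}\}\sqcup(\Ss^1\times\Ss^2)\sqcup(\Ss^1\times\Ss^2)\sqcup\cdots. \]
\end{enumerate}
\end{theo}

\begin{remark}
\label{remark:conflict}
Slimowitz \cite{Slimowitz} treated $n=1$ and stated that the conjecture also holds for $n=2$. Wang and Zhou \cite{WZ} pointed out gaps in her argument for $n=2$, and stated the conjecture as a theorem for all $n$ (their Theorem~A). Items (2) and (3) contradict these statements for $n \ge 2$ and $k=n$. Item (1) agrees with them, but our proof uses neither paper.

The counterexamples are explicit. The reader who only wants to check them needs Equation~\eqref{equation:Phiw}, Fact~\ref{fact:itinerary} and Section~\ref{section:exotic}.
\end{remark}

\begin{remark}
\label{remark:smooth}
We do not ask the derivatives at $t=0$ and $t=1$ to match. Asking this, or allowing corners, does not change the weak homotopy type: the positive cone is open and convex, so corners can be rounded in compact families. Our counterexamples are smooth and $1$-periodic.
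\end{remark}

In \cite{McDuff} the question arises when one tries to deform a linearized Hamiltonian loop into a circle action. For that purpose we have the following consequence.

\begin{coro}
\label{coro:circle}
Let $n\ge 2$. Some positive loops in $\Sp(2n)$ are not positively homotopic to any circle action. Every positive loop, traversed twice, is positively homotopic to an effective circle action.
\end{coro}

Section~\ref{section:context} explains the method and states Theorem~\ref{theo:precise}, a sharper form of items (2) and (3). It also isolates the two main steps, Propositions~\ref{prop:create} and~\ref{prop:flexible}. Section~\ref{section:review} recalls classical facts. Section~\ref{section:exotic} gives the counterexamples. In Section~\ref{section:weak} we replace positivity by a weaker condition which leads to the same homotopy type. The two propositions are proved in Sections~\ref{section:flexible} and~\ref{section:create}. Section~\ref{section:sp4} deals with $\Sp(4)$, and Section~\ref{section:proofs} completes the proofs.

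\section{Context and statements}
\label{section:context}

Like positive paths, the Frenet frames of locally convex curves are paths in a Lie group whose logarithmic derivative lies in a fixed cone. Alves, Goulart and Saldanha \cite{AGS} computed the homotopy type of the spaces of such curves in $\Ss^3$, building on \cite{Saldanha,GS1,GS2}. They record the passages of a curve through a singular hypersurface as a word, its itinerary. One letter of a suitable kind makes the curve flexible, so that the curves having such a letter are described by homotopy theory. The remaining curves are studied by hand. We borrow this plan, although none of their theorems is used.

Our hypersurfaces are $\{g\in G: \det(g-\zeta)=0\}$, one for each $\zeta\in\Ss^1 \subset \CC$. A matrix $g\in G$ is \emph{hyperbolic} if it lies on none of them. Its unstable subspace $L_g$, spanned by the generalized eigenvectors for eigenvalues of modulus greater than $1$, is then Lagrangian. A \emph{hyperbolic moment} of a loop is a time at which its value is hyperbolic. Such a moment plays the part of the flexible letter.

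The freedom that positive paths enjoy away from the unit circle was already studied by Lalonde and McDuff \cite{LM}; see also Proposition~D of \cite{WZ}. We shall see that one hyperbolic moment is enough to classify a loop, and that it can always be arranged.

\begin{prop}
\label{prop:create}
Every positive loop is positively homotopic to one with a hyperbolic moment.
\end{prop}

Let $\Lambda$ be the Grassmannian of Lagrangian subspaces of $V$ and let $L_0=\RR^n\times\{0\}$, where $J(x,y)=(-y,x)$. A \emph{frame} for a path $\gamma$ in $\Lambda$ is a smooth path $Y$ of $2n\times n$ matrices whose columns form a basis of $\gamma(t)$. The path and the frame are \emph{positive} if the symmetric matrix $(JY)^\top Y'$ is positive definite. This does not depend on the frame. If $\Phi$ is positive then so is $\Phi L$, for every $L \in \Lambda$.

Let $\cZ$ be the space of triples $(\Phi_1,\eta,\Phi_2)$ of smooth paths $[0,1]\to G$ such that:
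\begin{itemize}
\item every value of $\eta$ is hyperbolic;
\item $\Phi_1$ is positive and goes from $I$ to $\eta(0)$;
\item $\Phi_2$ is positive and goes from $\eta(1)$ to $I$.
\end{itemize}
Then $\Phi_1L_{\eta(0)}$ and $\Phi_2L_{\eta(1)}$ are positive loops in $\Lambda$. Let $\cZ_{m_1,m_2} \subset \cZ$ be the subset where their Maslov indices are $m_1$ and $m_2$. Cutting a positive loop at a hyperbolic moment gives a point of $\cZ$ with constant $\eta$.

\begin{prop}
\label{prop:flexible}
Let $m_1,m_2\ge n$ with $m_1+m_2$ even. The map
\[ \cZ_{m_1,m_2}\to\Lambda,\qquad (\Phi_1,\eta,\Phi_2)\mapsto L_{\eta(0)} \]
is a fiber bundle. If $m_1=m_2=n$, its fiber is weakly equivalent to the loop space $\Omega\SO(n)$. In all other cases its fiber is connected.
\end{prop}

The loop space $\Omega\SO(n)$ is the source of the exceptional classes. Here are explicit representatives. For an integer $w\ge 0$, choose $a\ge 1$ such that $b=2+a+a^{-1}>4w^2$. Set $D=\diag(a^{1/2},a^{-1/2})$ and
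\begin{equation}
\label{equation:Phiw}
B(t)=R(\pi t)\,D\,R(\pi t)\,D^{-1},\qquad \Phi_{2,w}(t)=B(t)\otimes R(2\pi wt).
\end{equation}
This acts on $\RR^4=\RR^2\otimes\RR^2$, where $J=J_2\otimes I$ and $J_2=R(\pi/2)$. For $n>2$, let $\Phi_{n,w}$ be the direct sum of $\Phi_{2,w}$ and $n-2$ copies of $R(2\pi t)$. We check in Lemma~\ref{lemma:positive} that $\Phi_{n,w}\in\cP_{n,n}$. The allowed values of $a$ form an interval, so the component of $\Phi_{n,w}$ does not depend on $a$.

\begin{theo}
\label{theo:precise}
For $n\ge 2$, every loop in $\cP_{n,n}$ is positively homotopic to some $\Phi_{n,w}$.
\begin{enumerate}
\item For $n\ge 3$, the loops $\Phi_{n,w}$ and $\Phi_{n,w'}$ are positively homotopic if and only if $w\equiv w'\pmod 2$.
\item For $n=2$, they are positively homotopic if and only if $w=w'$. The component of $\Phi_{2,0}$ is weakly contractible. For $w\ge 1$, the component of $\Phi_{2,w}$ is weakly equivalent to the space $\tilde\Lambda\cong\Ss^1\times\Ss^2$ of oriented Lagrangian planes.
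\end{enumerate}
\end{theo}

We do not determine the higher homotopy groups of $\cP_{n,k}$ for other values of $(n,k)$.

\section{Review of classical results}
\label{section:review}

A \emph{crossing} of a path $c$ in $G$ is a pair $(t,\zeta)$, with $\zeta\in\Ss^1$, such that $\ker(c(t)-\zeta)\subseteq V\otimes\CC$ is nonzero. It is \emph{simple} if this kernel is a line. The \emph{crossing form} is the restriction to the kernel of $z\mapsto\bar z^\top S(t)z$, where $S$ is the Hamiltonian of $c$. We write $\mu=\zeta+\zeta^{-1}\in[-2,2]$.

The next fact goes back to Krein and Bott \cite{Bott,Ekeland}. Since the counterexamples rest on it, we recall the proof.

\begin{fact}
\label{fact:itinerary}
Let $\Phi\in\cP_{n,k}$. Then $k\ge n$, and there are continuous functions $t_1\le\cdots\le t_{2k}$ from $[-2,2]$ to $[0,1]$, depending continuously on $\Phi$, such that
\[ \dim\ker(\Phi(t)-\zeta)=\#\{j: t_j(\mu)=t\}\qquad (0<t<1,\ \zeta \in \Ss^1). \]
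Their values lie in $(0,1)$, except that $t_j(2)=0$ for $j\le n$ and $t_j(2)=1$ for $j>2k-n$.
\end{fact}

\begin{proof}
Split $V\otimes\CC=V_+\oplus V_-$ into eigenspaces of $-iJ$. Let $g$ be an element of $G$ or a unit scalar. It preserves $|x_+|^2-|x_-|^2$. Hence the rule
\[ W(g):(x_+,y_-)\mapsto(y_+,x_-),\qquad y=gx, \]
defines a unitary map. The kernels of $g-\zeta$ and of $W(g)-W(\zeta)$ are isomorphic, and $W(\zeta)=\zeta\oplus\zeta^{-1}$. For $g\in\Un(n)$ we have $\det W(g)=(\det_\CC g)^2$, so $\det W(\Phi)$ has winding number $2k$. Differentiating along $\Phi$ with $z=(x_+,y_-)$ fixed gives $\bar z^\top W^{-1}W'z=i\,\bar y^\top Sy$. Thus the eigenvalues of $W(\zeta)^{-1}W(\Phi(t))$ turn strictly counterclockwise.

Let $\zeta=e^{is}$, $0\le s\le\pi$. List all real arguments of these eigenvalues as a nonincreasing sequence $(\theta_j(t,s))_{j\in\ZZ}$ of continuous functions, with $\theta_{j+2n}=\theta_j-2\pi$. Number them so that $\theta_j(0,s)=s$ for $-n<j\le 0$ and $\theta_j(0,s)=-s$ for $0<j\le n$. Each $\theta_j$ is strictly increasing in $t$, and $\theta_j(1,s)=\theta_{j-2k}(0,s)$. The inequality $\theta_n(1,0)>0$ gives $k\ge n$. For $1\le j\le 2k$, let $t_j(2\cos s)$ be the unique zero of $\theta_j(\cdot,s)$. No other $\theta_j$ vanishes for $0<t<1$, and the statements follow.
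\end{proof}

We call $(t_1,\ldots,t_{2k})$ the \emph{itinerary} of $\Phi$. The hyperbolic moments are the times which are not values of any $t_j$. For $k=n$ we obtain two consequences:
\begin{equation}
\label{equation:minimal}
\begin{gathered}
\Phi(t)-I\text{ is invertible for }0<t<1;\\
\text{the hyperbolic moments form the interval }(\max t_n,\min t_{n+1}).
\end{gathered}
\end{equation}
This interval may be empty.

Let $\cG_m$ be the space of positive loops in $\Lambda$ based at $L_0$ with Maslov index $m$. Orthogonal projection defines a connection on the tautological bundle over $\Lambda$. Let $h:\cG_m\to\Or(n)$ be its holonomy.

\begin{fact}[\cite{Arnold,RS}]
\label{fact:maslov}
For $\gamma\in\cG_m$ we have
\[ m=\sum_{0\le t<1}\dim(\gamma(t)\cap L_0)\ge n,\qquad \det h(\gamma)=(-1)^m. \]
If $c$ is any loop of degree $k$ in $G$, the loop $cL_0$ has Maslov index $2k$.
\end{fact}

Two standard devices will be used repeatedly.

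\begin{fact}
\label{fact:devices}
\begin{enumerate}
\item[]
\item[(a)] Let $X$ be metrizable and $F$ a Fr\'echet space. If an open subset of $X\times F$ has nonempty convex slices over all points of $X$, its projection to $X$ is a homotopy equivalence.
\item[(b)] Let $\sigma_s:X\to X$, $s\ge 0$, be a continuous family of maps preserving $X'\subseteq X$, with $\sigma_0$ the identity. If every compact subset of $X$ is sent into $X'$ by some $\sigma_s$, then $X'\subseteq X$ is a weak homotopy equivalence.
\end{enumerate}
\end{fact}

For (a), a partition of unity gives a section, onto which we retract along segments. For (b), apply $\sigma_s$ to a map of pairs $(\mathbb{D}^i,\Ss^{i-1})\to(X,X')$.

\section{Exotic loops}
\label{section:exotic}

\begin{lemma}
\label{lemma:positive}
The loop $\Phi_{n,w}$ belongs to $\cP_{n,n}$.
\end{lemma}

\begin{proof}
It suffices to treat $n=2$. We have $B(0)=B(1)=I$. From $DJ_2D^{-1}=J_2D^{-2}$ we find that $B$ has Hamiltonian $S_B=\pi\big(I+R(\pi t)D^{-2}R(-\pi t)\big)$, and that
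\begin{equation}
\label{equation:trace}
\det S_B=\pi^2b,\qquad \tr B(t)=2-b\sin^2(\pi t).
\end{equation}
For any smooth function $\phi$, the path $B\otimes R(\phi)$ is symplectic, with Hamiltonian
\[ S_B\otimes I-\phi'\,J_2\otimes J_2. \]
The eigenvalues of this matrix are those of the Hermitian matrices $S_B\pm i\phi'J_2$. These have positive trace and determinant $\pi^2b-(\phi')^2$. So the path is positive exactly when $(\phi')^2<\pi^2b$, which holds for $\phi=2\pi wt$.

Letting $a$ tend to $1$ shows that $B$ has degree $1$, so $B\otimes I$ has degree $2$. The loop $I\otimes R(2\pi wt)$ lies in $\SO(2)\subset\operatorname{SU}(2)$ and has degree $0$.
\end{proof}

\begin{lemma}
\label{lemma:parity}
Let $n\ge 2$. If $\Phi_{n,w}$ and $\Phi_{n,w'}$ are positively homotopic, then $w\equiv w'\pmod 2$.
\end{lemma}

\begin{proof}
For $\Phi\in\cP_{n,n}$ with Hamiltonian $S$, set
\[ \Psi(t)=\frac{-J(\Phi(t)-I)}{\sin(\pi t)}. \]
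This extends continuously to $[0,1]$, with $\Psi(0)=S(0)/\pi$ and $\Psi(1)=-S(1)/\pi$. By \eqref{equation:minimal}, $\Psi$ is a path in $\GL^+_{2n}(\RR)$. It depends continuously on $\Phi$. It starts in the convex set of positive definite symmetric matrices and ends in the convex set of negative definite ones.

Two such paths can be closed up by segments in these convex sets, giving an element of $\pi_1(\GL^+_{2n}(\RR))=\ZZ/2$. If the two loops are positively homotopic, this element is zero.

To compute it for our loops, we may ignore the last $n-2$ blocks, which they share. Identify $\RR^2\otimes\RR^2$ with $\CC^2$ using the complex structure $I\otimes J_2$. Then $J$ is complex linear with determinant $1$, and $\Phi_{2,w}(t)=e^{2\pi iwt}B(t)$. By \eqref{equation:trace},
\[ \det\nolimits_\CC\Psi(t)=e^{2\pi iwt}\,\frac{2\cos(2\pi wt)-\tr B(t)}{\sin^2(\pi t)}
=e^{2\pi iwt}\left(b-\frac{4\sin^2(\pi wt)}{\sin^2(\pi t)}\right). \]
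The last factor is at least $b-4w^2>0$. The endpoints of $\Psi$ are definite Hermitian $2\times 2$ matrices, so the determinant is positive along the closing segments. We obtain a loop in $\GL_2(\CC)$ whose determinant winds $w-w'$ times. The map $\pi_1(\GL_2(\CC))\to\pi_1(\GL^+_{2n}(\RR))$ is reduction modulo $2$.
\end{proof}

In particular, $\cP_{n,n}$ is disconnected for every $n\ge 2$.

\begin{remark}
\label{remark:conjugacy}
The arguments in \cite{Slimowitz,WZ} are guided by the image of a loop in the space of conjugacy classes. That image does not determine the positive homotopy class.

Let $\phi$ be a smooth nondecreasing function from $\phi(0)=0$ to $\phi(1)=2\pi$, equal to $\pi$ near $t=1/2$. Let $\tilde\phi=\min(\phi,2\pi-\phi)$. For large $a$, the loops $B\otimes R(\phi)$ and $B\otimes R(\tilde\phi)$ are positive. At each time they are conjugate, by $I$ or by $I\otimes\diag(1,-1) \in G$. Yet linear interpolation of the angle deforms the first to $\Phi_{2,1}$ and the second to $\Phi_{2,0}$.
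\end{remark}

\section{Weakly positive loops}
\label{section:weak}

A smooth path in $G$ is \emph{weakly positive} if all its crossing forms are positive definite. There is no condition at a hyperbolic moment. Let $\cW_{n,k}\supseteq\cP_{n,k}$ be the space of weakly positive loops of degree $k$ based at $I$.

The next lemma is a special case of the Kalman--Yakubovich--Popov lemma. The proof by separation is the usual one; compare \cite{Rantzer}.

\begin{lemma}
\label{lemma:kyp}
Let $g\in G$ and let $S$ be symmetric. The following are equivalent:
\begin{enumerate}
\item $\bar z^\top Sz>0$ for every eigenvector $z$ of $g$ whose eigenvalue has modulus $1$;
\item there is a real symmetric matrix $K$ with $S+K-g^{-\top}Kg^{-1}>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Evaluating (2) on $z$ gives (1). Suppose that (2) fails. Then an affine space of symmetric matrices misses the open cone of positive definite ones. Separating them gives a nonzero $Z\ge 0$ with $gZg^\top=Z$ and $\tr(ZS)\le 0$. Write $Z=FF^\top$ with $F$ injective. Then $gF=FO$ for an orthogonal matrix $O$. Let $(e_i)$ be a unitary basis of eigenvectors of $O$. The vectors $z_i=Fe_i$ are eigenvectors of $g$ with eigenvalues of modulus $1$, and $\sum_i\bar z_i^\top Sz_i=\tr(ZS)\le 0$. So (1) fails.
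\end{proof}

\begin{lemma}
\label{lemma:weak}
Weak positivity is an open condition, and the inclusion $\cP_{n,k}\subseteq\cW_{n,k}$ is a homotopy equivalence. The same holds for the subspaces of loops with a hyperbolic moment. Every $c\in\cW_{n,k}$ is conjugated to a positive loop by a path $g(t)$ in $G$ with $g(0)=I$.
\end{lemma}

\begin{proof}
Let $F$ be the space of smooth paths $K$ of symmetric matrices. For $K\in F$, let $g$ solve $g'=gJK$, $g(0)=I$. If a based loop $c$ has Hamiltonian $S$, then $gcg^{-1}$ is a based loop of the same degree, with Hamiltonian
\[ g^{-\top}\big(S+K-c^{-\top}Kc^{-1}\big)g^{-1}. \]
Let $\tilde\cW$ be the open set of pairs $(c,K)$, with $c$ of degree $k$, for which this is positive definite. The condition is convex in $K$ and involves no derivative of $K$. By Lemma~\ref{lemma:kyp} and a partition of unity in $t$, the projection of $\tilde\cW$ to the space of loops has image $\cW_{n,k}$. By Fact~\ref{fact:devices}(a), $\tilde\cW\to\cW_{n,k}$ is a homotopy equivalence.

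On the other hand, $(c,K)\mapsto(gcg^{-1},K)$ is a homeomorphism from $\tilde\cW$ to $\cP_{n,k}\times F$. It fixes $(c,0)$ for every $c \in \cP_{n,k}$. Hence $c\mapsto(c,0)$ is a homotopy equivalence $\cP_{n,k}\to\tilde\cW$, and its composition with the projection is the inclusion. All these maps preserve the set of hyperbolic moments.
\end{proof}

In particular, Fact~\ref{fact:itinerary} and \eqref{equation:minimal} hold for weakly positive loops.

Given $(\Phi_1,\eta,\Phi_2)\in\cZ$, concatenate the three paths. Use fixed reparametrizations which are flat at the two junctions and have positive derivative elsewhere. The values at the junctions are hyperbolic, so the result is a smooth weakly positive loop $\cat(\Phi_1,\eta,\Phi_2)$.

If $\Phi$ is positive and $t_*$ is a hyperbolic moment, let $\cut(\Phi,t_*)\in\cZ$ be the triple obtained by cutting at $t_*$. Then $\cat(\cut(\Phi,t_*))$ is a monotone reparametrization of $\Phi$. Interpolating linearly with the identity parametrization gives a homotopy
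\begin{equation}
\label{equation:catcut}
\cat(\cut(\Phi,t_*))\simeq\Phi\quad\text{in }\cW_{n,k},
\end{equation}
which depends continuously on $(\Phi,t_*)$.

\section{Loops with a hyperbolic moment}
\label{section:flexible}

We first study positive loops in $\Lambda$.

\begin{lemma}
\label{lemma:G}
The space $\cG_n$ is contractible. For $m>n$, the space $\cG_m$ is connected and $h:\cG_m\to\Or(n)$ is surjective on fundamental groups.
\end{lemma}

\begin{proof}
The Lagrangians transverse to $L_0$ are the spaces $\{(-My,y)\}$ with $M$ symmetric. In this chart positivity reads $M'>0$. A path starts at $L_0$, smoothly and positively, exactly when $\sin(\pi t)M(t)$ extends smoothly to $t=0$ with a negative definite value. The condition at $t=1$ is the same, with a positive definite value. By Fact~\ref{fact:maslov}, a loop in $\cG_n$ stays in the chart for $0<t<1$. So $\cG_n$ is a convex set, which contains $M=-\cot(\pi t)I$.

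Let $m>n$. The condition $\dim(L\cap L_0)\ge 2$ has codimension $3$. After a perturbation, a loop in $\cG_m$ therefore meets $L_0$ in a line at $m-n$ interior times $s_i$, and is transverse to $L_0$ at all other interior times. A smooth positive passage of this kind at $s_i$ means that, near $s_i$,
\[ M(t)=\frac{v_iv_i^\top}{s_i-t}+M_i(t), \]
where $v_i\ne 0$, $M_i$ is smooth and $M_i'(s_i)$ is positive definite on $v_i^\perp$. To see this, take $v_i$ along the first axis and pass to the chart obtained by rotating the first coordinate plane by $\pi/2$; positivity at $s_i$ becomes the stated condition by taking a Schur complement.

For fixed $s_i$ and $v_iv_i^\top$, all these conditions are convex. They are satisfied by
\[ M(t)=-\cot(\pi t)I+\sum_i\frac{v_iv_i^\top}{s_i-t}. \]
The data $(s_i,v_iv_i^\top)$ range over a connected space, so $\cG_m$ is connected.

For the last claim we may assume $n\ge 2$. Let $\ell_s$, $0\le s\le 1$, be a line in $\RR^n$ making half a turn in a plane, and let $\Pi_s$ be the orthogonal projection onto it. The paths $u_s(t)=\exp(i\pi t\,\Pi_s)$ in $\Un(n)$ have nonnegative Hamiltonian. Fix $\gamma\in\cG_{m-1}$, with parallel orthonormal frame $Y$. Then $s\mapsto u_s\gamma$ is a loop in $\cG_m$.

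Computing the holonomy with the frames $u_sY$ instead of parallel frames changes it only by a homotopy. The result is $u_s(1)h(\gamma)$, where $u_s(1)$ is the reflection along $\ell_s$. Since $u_s(1)u_0(1)$ is a rotation by $\pm 2\pi s$, this loop generates the fundamental group.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flexible}]
The map to $\Lambda=\Un(n)/\Or(n)$ is equivariant for the conjugation action of $\Un(n)$, so it is a fiber bundle. Consider its fiber over $L_0$.

Lift the path $L_{\eta(t)}$ horizontally to a path $u(t)\in\Un(n)$ with $u(0)=I$. Replace $\eta$ by $u^{-1}\eta u$ and $\Phi_2$ by $u(1)^{-1}\Phi_2u(1)$. This identifies the fiber with the product of a contractible path space and the subspace $\cZ^0$ where $L_{\eta(t)}=L_0$ for all $t$.

Let $H$ be the set of hyperbolic $g$ with $L_g=L_0$. Let $\cA^+$ be the space of positive paths from $I$ to $H$, and $\cA^-$ that of positive paths from $H$ to $I$. Then $\cZ^0$ is a homotopy fiber product of the endpoint maps $\cA^+\to H\leftarrow\cA^-$. We replace these three spaces by simpler ones.

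Call $A\in\GL_n$ \emph{expanding} if all its eigenvalues have modulus greater than $1$. The elements of $H$ are the matrices
\[ \begin{pmatrix}A&0\\0&A^{-\top}\end{pmatrix}N(C),\qquad N(C)=\begin{pmatrix}I&-C\\0&I\end{pmatrix}, \]
with $A$ expanding and $C$ symmetric. By Fact~\ref{fact:devices}(b), applied to $A\mapsto e^sA$, restriction to $L_0$ is a weak equivalence $H\to\GL_n$.

Let $\iota$ be the standard frame of $L_0$. Let $\cB^+$ be the space of positive frames $Y$ with $Y(0)=\iota$ and $Y(1)\in\iota\GL_n$. We claim that the restriction map $\cA^+\to\cB^+$, $\Phi\mapsto\Phi\iota$, is a weak equivalence.

For $Y\in\cB^+$, the matrix $\Phi_Y=\big(Y \;\big|\; JY(Y^\top Y)^{-1}\big)$ is symplectic. Let $S_Y$ be its Hamiltonian. The paths $\Phi$ starting at $I$ with $\Phi\iota=Y$ are the paths $\Phi_YN(C(t))$ with $C(0)=0$. The Hamiltonian $S$ of such a path satisfies
\[ \Phi_Y^\top S\,\Phi_Y=\Phi_Y^\top S_Y\Phi_Y+\begin{pmatrix}0&0\\0&C'\end{pmatrix}. \]
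The upper left block is $(JY)^\top Y'>0$. So the functions $C$ giving positive paths form a nonempty open convex set. Such a path ends in $H$ exactly when $Y(1)=\iota A$ with $A$ expanding. By Fact~\ref{fact:devices}(a), $\cA^+$ is equivalent to this part of $\cB^+$. Fact~\ref{fact:devices}(b), applied to $Y\mapsto e^{st}Y$, proves the claim.

A frame in $\cB^+$ is the parallel frame along a positive loop $\gamma$, multiplied by an arbitrary path in $\GL_n$ starting at $I$. So $\cB^+$ deformation retracts onto $\bigsqcup_m\cG_m$, where the endpoint map becomes $h$. Reversing the roles of $t=0$ and $t=1$ gives the same result for $\cA^-$, with $h^{-1}$ in place of $h$.

Homotopy fiber products are invariant under weak equivalences. Hence the fiber of $\cZ_{m_1,m_2}\to\Lambda$ is weakly equivalent to
\[ \cF=\big\{(\gamma_1,A,\gamma_2): \gamma_i\in\cG_{m_i},\ A\text{ a path in }\GL_n\text{ from }h(\gamma_1)\text{ to }h(\gamma_2)^{-1}\big\}. \]
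This space fibers over $\cG_{m_1}\times\cG_{m_2}$. As $m_1+m_2$ is even, the fibers are nonempty and equivalent to $\Omega\SO(n)$. If $m_1=m_2=n$, the base is contractible. Otherwise the base is connected, and by Lemma~\ref{lemma:G} its fundamental group acts transitively on the components of the fiber.
\end{proof}

\begin{remark}
\label{remark:insert}
The proof gives two more pieces of information. First, every component of $\cZ_{m_1,m_2}$ meets $\cZ^0$. By Fact~\ref{fact:maslov}, $\cat$ therefore maps $\cZ_{m_1,m_2}$ to loops of degree $(m_1+m_2)/2$. Second, for $m_1=m_2=n$, the group $\pi_1(H)\cong\pi_1(\SO(n))$ acts simply transitively on the components of the fiber, by inserting loops into $\eta$.
\end{remark}

\section{Creating a hyperbolic moment}
\label{section:create}

To prove Proposition~\ref{prop:create} we push the functions $t_1,\ldots,t_n$ of the itinerary towards $0$, one at a time, without moving the others. Each push is a multiplication by symplectic transvections.

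For $g\in G$, let $\chi_g$ be the real monic polynomial of degree $n$ defined by
\[ \det(\zeta-g)=\zeta^n\chi_g(\zeta+\zeta^{-1}). \]
For a loop $c \in \cW_{n,k}$, write $\chi(t,\mu)=\chi_t(\mu)=\chi_{c(t)}(\mu)$. The zero set of $\chi$ in $(0,1)\times[-2,2]$ is the part of the graphs of the $t_j$ lying in that set.

\begin{lemma}
\label{lemma:derivative}
Let $\zeta\in\Ss^1$ be an eigenvalue of $g\in G$. If $\ker(g-\zeta)=\CC z$, the derivative of $\chi_g(\mu)$ in the direction $JSg$ is $C\,\bar z^\top Sz$, where $C\ne 0$ does not depend on $S$. If the kernel is larger, the derivative is $0$.
\end{lemma}

\begin{proof}
If the kernel is larger, the adjugate of $\zeta-g$ vanishes. Otherwise, the identity $g^\top Jg=J$ shows that $\bar z^\top J$ spans the left kernel. The adjugate is then a nonzero multiple of $z\bar z^\top J$, and Jacobi's formula gives the result.
\end{proof}

For $v\in V$ and $f\in\RR$, let $T_v(f)\in G$ be the transvection $y\mapsto y-f\,\omega(v,y)v$. The path $f\mapsto T_v(f)g$ has Hamiltonian $(Jv)(Jv)^\top$, whose value on $z$ is $|\omega(v,z)|^2$.

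Set $\hat g=g+g^{-1}$. This operator is self-adjoint for $\omega$, and $\chi_g(\hat g)=0$. We have
\[ g(\zeta-g)^{-1}=(g-\zeta^{-1})(\mu-\hat g)^{-1},\qquad \omega\big(v,(\mu-\hat g)^{-1}v\big)=0. \]
The formula for the determinant of a rank one perturbation therefore gives
\begin{equation}
\label{equation:rankone}
\chi_{T_v(f)g}=\chi_g\cdot(1+f\,m_{g,v}),\qquad m_{g,v}(\mu)=\omega\big(v,g(\mu-\hat g)^{-1}v\big).
\end{equation}
Two properties of the rational function $m_{g,v}$ follow from its definition.
\begin{enumerate}
\item[(i)] If $v$ and $v'$ lie in $\omega$-orthogonal $g$-invariant subspaces, then $m_{g,v+v'}=m_{g,v}+m_{g,v'}$.
\item[(ii)] If $P(\hat g)v=0$ for a real polynomial $P$, then $m_{g,v}=N/P$ with $\deg N<\deg P$. Replacing $v$ by $q(\hat g)v$, for a real polynomial $q$, replaces $N$ by the remainder of $q^2N$ modulo $P$.
\end{enumerate}

For the next two lemmas, fix $c\in\cW_{n,k}$ and $j\le n$. The range of $t_j$ is an interval $[0,\beta]$ with $\beta<1$. Fix $0<\alpha<\beta$ and assume that:
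\begin{itemize}
\item $t_i<\alpha$ everywhere, for all $i<j$;
\item all crossings at times in a neighborhood of $[\alpha,\beta]$ are simple.
\end{itemize}
Over that neighborhood the graphs of the $t_i$ are disjoint, and $\partial_t\chi\ne 0$ on them by Lemma~\ref{lemma:derivative}. Let $\Gamma=\{(t_j(\mu),\mu)\}$ be the graph of $t_j$.

A smooth family of vectors $v(t)$ on an interval $I$ is \emph{adapted} if
\[ r(t,\mu)=1/m_{c(t),v(t)}(\mu) \]
is a smooth function on $I\times[-2,2]$, has the same sign as $t-t_j(\mu)$, and satisfies $\partial_tr>0$ on $\Gamma$.

\begin{lemma}
\label{lemma:adapted}
There is an adapted family on a neighborhood of $[\alpha,\beta]$.
\end{lemma}

\begin{proof}
We first construct one near a given time $t_*\in[\alpha,\beta]$. The set $\Sigma=\{\mu: t_j(\mu)=t_*\}$ is a nonempty set of roots of $\chi_{t_*}$. For $t$ in a small interval $I$ around $t_*$, factor $\chi_t=P_tQ_t$ smoothly into coprime real monic polynomials, so that the set of roots of $P_{t_*}$ is $\Sigma$.

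If $I$ is small enough, the zero set of $P$ in $I\times[-2,2]$ is exactly $\Gamma \cap (I\times[-2,2])$, and $\partial_tP\ne 0$ there. Consider the sign of $P_t(\mu)(t-t_j(\mu))$ off $\Gamma$, extended to $\Gamma$ by the sign of $\partial_tP$. It is locally constant on the rectangle, hence equal to a constant $\epsilon=\pm 1$. Thus $r=\epsilon P$ has the required properties. It remains to find $v$ with $m_{c(t),v(t)}=\epsilon/P_t$.

The spaces $E_t=\ker P_t(\hat c(t))$ form a smooth family of invariant symplectic subspaces. For $\mu\in\Sigma$, the eigenvector $z_\mu$ of the corresponding crossing lies in $E_{t_*}\otimes\CC$. Choose a smooth family $u(t)\in E_t$ such that $\omega(u(t_*),z_\mu)\ne 0$ for all $\mu\in\Sigma$; a generic choice will do. Write $m_{c(t),u(t)}=N_t/P_t$.

By \eqref{equation:rankone}, the derivative of $\chi_{T_u(f)c}$ with respect to $f$ is $QN$. At a point $(t_*,\mu)$ with $\mu\in\Sigma$, Lemma~\ref{lemma:derivative} gives
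\[ QN=C\,|\omega(u,z_\mu)|^2,\qquad Q\,\partial_tP=C\,\bar z_\mu^\top Sz_\mu, \]
where $S$ is the Hamiltonian of $c$. By weak positivity, $N$ and $\partial_tP$ have the same sign there. So $\epsilon N_{t_*}>0$ at every root of $P_{t_*}$.

Shrink $I$ so that $(\epsilon N_t)^{-1/2}$ is holomorphic near the roots of $P_t$, and let $q_t$ be its Hermite interpolation polynomial at these roots. It is real, depends smoothly on $t$ and satisfies $q_t^2N_t\equiv\epsilon$ modulo $P_t$. By (ii), $v(t)=q_t(\hat c(t))u(t)$ is the desired family.

We now glue. Cover $[\alpha,\beta]$ by finitely many such intervals, with consecutive ones overlapping. The function $t_j$ is smooth where its value lies in $[\alpha,\beta]$. In each overlap choose a regular value $t_* \in (\alpha,\beta)$ of $t_j$, different from $t_j(\pm 2)$. For $t$ near $t_*$, the solutions of $t_j(\mu)=t$ are simple roots $\mu_i(t)\in(-2,2)$ of $\chi_t$. The local construction at $t_*$ gives an adapted family $v^0$, whose function $m^0$ is $\pm 1/\prod_i(\mu-\mu_i)$. It suffices to pass from either of the two overlapping families to $v^0$ within an arbitrarily short time interval.

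Let $v$ be one of them, with function $m=\epsilon/P$. The quotient $m/m^0$ is smooth and positive for $\mu\in[-2,2]$. Write $v=\sum_iv_i+v_\perp$ and $v^0=\sum_iv_i^0$. Here $v_i$ and $v_i^0$ lie in the plane $E_i=\ker(\hat c-\mu_i)$, and $v_\perp$ is $\omega$-orthogonal to all these planes. By (i),
\[ m=\sum_i\frac{\omega(v_i,cv_i)}{\mu-\mu_i}+m_{c,v_\perp}. \]
The quadratic form $\omega(y,cy)$ is definite on $E_i$, since $c$ acts there with nonreal eigenvalues. Both $v_i$ and $v_i^0$ are nonzero, since $m$ and $m^0$ have poles at $\mu_i$. Using polar coordinates for this form, join them by vectors $v_i(\phi)$, $0\le\phi\le\pi/2$, smooth in $(t,\phi)$, with
\[ \omega\big(v_i(\phi),cv_i(\phi)\big)=\cos^2\phi\;\omega(v_i,cv_i)+\sin^2\phi\;\omega(v_i^0,cv_i^0). \]
The vector $\sum_iv_i(\phi)+\cos\phi\;v_\perp$ has function $\cos^2\phi\;m+\sin^2\phi\;m^0$. This is $m^0$ times a smooth positive function on $[-2,2]$. So we obtain an adapted family by taking for $\phi$ any smooth function of $t$. Choose one which passes between $0$ and $\pi/2$ and is constant near both ends.
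\end{proof}

\begin{lemma}
\label{lemma:push}
Let $\alpha'>\alpha$. The loop $c$ is homotopic in $\cW_{n,k}$ to a loop with $\max t_j<\alpha'$ and with the same functions $t_i$ for $i\ne j$.
\end{lemma}

\begin{proof}
Let $v$ be adapted on $[\alpha,\beta+\delta]$, where $\delta>0$ is small. The set $\{r\le 0\}$ is compact and $\partial_tr>0$ on $\{r=0\}$. So there is a constant $\kappa>0$ with
\[ \partial_tr-\kappa r>0\quad\text{on }\{r\le 0\}. \]
Let $f\ge 0$ be a smooth function supported in $[\alpha,\beta+\delta]$ and equal to $\exp(\kappa t-1/(t-\alpha))$ on $(\alpha,\beta]$. Then $f'\ge\kappa f$ on $[\alpha,\beta]$. For $\lambda\ge 0$, set
\[ c_\lambda(t)=T_{v(t)}(\lambda f(t))\,c(t), \]
with $c_\lambda=c$ outside the support of $f$. By \eqref{equation:rankone}, on $[\alpha,\beta+\delta]\times[-2,2]$ we have
\[ \chi_{c_\lambda}=p\cdot(r+\lambda f),\qquad p=\chi\,m_{c,v},\qquad \chi=pr. \]
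We examine the zeros of the two factors.

On $\Gamma$ we have $p\,\partial_tr=\partial_t\chi\ne 0$, so $p \ne 0$. The zeros of $p$ are therefore the points of the graphs of the $t_i$ with $i>j$. At these points $r>0$ and $\partial_tp=\partial_t\chi/r\ne 0$.

At a zero of $r+\lambda f$ we have $r\le 0$. Hence $p\ne 0$, $t\le\beta$ and
\[ \partial_t(r+\lambda f)\ge\partial_tr+\kappa\lambda f=\partial_tr-\kappa r>0. \]
If $t_j(\mu)\ge\alpha$, the function $r+\lambda f$ thus has exactly one zero in $t$. It lies in $[\alpha,t_j(\mu)]$ and depends continuously on $\lambda$. If $t_j(\mu)<\alpha$, there is no zero.

So $\partial_t\chi_{c_\lambda}\ne 0$ at every zero in the rectangle. By Lemma~\ref{lemma:derivative}, these crossings of $c_\lambda$ are simple and have nonzero crossing form. Each of them continues to a crossing of $c_0=c$, so its crossing form is positive. Therefore $c_\lambda\in\cW_{n,k}$, and only $t_j$ has changed. For large $\lambda$ we have $r+\lambda f>0$ for all $t\ge\alpha'$.
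\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:create}]
We first note that simple crossings are generic. Let $d=\dim\ker(g-\zeta)$. As $S$ varies, the crossing form ranges over all Hermitian forms on the kernel if $\zeta\ne\pm 1$, and over all real symmetric forms if $\zeta=\pm 1$. So for fixed $\zeta$ the matrices with given $d$ have codimension $d^2$ or $d(d+1)/2$, respectively. Letting $\zeta$ vary, the matrices with a nonsimple crossing form a closed semialgebraic set of codimension at least $3$. A small perturbation makes a loop avoid this set on any given compact subinterval of $(0,1)$.

Given a positive loop, choose $0<\tau<\min t_{n+1}$. We deform it in $\cW_{n,k}$ so that
\begin{equation}
\label{equation:induction}
\max t_j<\tau<\min t_{n+1}
\end{equation}
holds for $j=1,\ldots,n$ in turn. Suppose that this is done for $j-1$. Choose $0<\alpha<\tau$, with $\alpha>\max t_{j-1}$ if $j>1$. Perturb the loop so that its crossings are simple near $[\alpha,\max t_j]$; the strict inequalities survive. If $\max t_j\ge\tau$, apply Lemma~\ref{lemma:push} with $\alpha'=\tau$.

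When \eqref{equation:induction} holds for $j=n$, the time $\tau$ is a hyperbolic moment. By Lemma~\ref{lemma:weak}, the resulting loop is joined in $\cW_{n,k}$ to a positive loop with a hyperbolic moment, and this one is positively homotopic to the original loop.
\end{proof}

\section{The space $\cP_{2,2}$}
\label{section:sp4}

In this section $n=k=2$, and we write $\cP$ and $\cW$ for $\cP_{2,2}$ and $\cW_{2,2}$. Let $\cP^{\hyp}$ and $\cW^{\hyp}$ be the open subsets of loops with a hyperbolic moment. By \eqref{equation:minimal}, the hyperbolic moments of such a loop $c$ form an interval. Its midpoint $t_*(c)$ depends continuously on $c$.

For $c\in\cW$, let $K(c)$ be the set of $t\in(0,1)$ at which $c(t)$ has a positive real eigenvalue. Near $t=0$ and $t=1$ the loop is positive, and its eigenvalues are nonreal for $t \ne 0,1$, uniformly for nearby loops. So $K(c)$ is compact, and any neighborhood of it contains $K(\tilde c)$ for all $\tilde c$ near $c$.

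For $0<t<1$ we have $\chi_t(2)>0$, because this holds for small $t$ and $c(t)-I$ is invertible. If one root of $\chi_t$ is greater than $2$, so is the other. Thus at a time in $K(c)$ all four eigenvalues are positive and different from $1$. It follows that $K(c)$ consists of hyperbolic moments. It also follows that, at every hyperbolic moment, the restriction $A(t)$ of $c(t)$ to $L_{c(t)}$ has positive determinant.

An orientation preserving automorphism $A$ of an oriented plane has a continuous \emph{rotation angle} $\rho(A)\in\RR/2\pi\ZZ$. It is $0$ if the eigenvalues are positive and $\pi$ if they are negative. Otherwise $A$ is a positive multiple of a conjugate of $R(\rho(A))$ by an orientation preserving map.

Let $c\in\cW^{\hyp}$. An orientation $o$ of $L_{c(t_*)}$ orients $L_{c(t)}$ at all hyperbolic moments. Choose hyperbolic moments $s_0<s_1$ with $K(c)\subset(s_0,s_1)$. Lift $\rho(A(t))$ to a continuous real function $\tilde\rho$ on $[s_0,s_1]$ and set
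\[ w(c,o)=\left\lfloor\frac{\tilde\rho(s_1)}{2\pi}\right\rfloor-\left\lfloor\frac{\tilde\rho(s_0)}{2\pi}\right\rfloor. \]
Since $\tilde\rho\notin 2\pi\ZZ$ outside $K(c)$, this integer does not depend on $s_0$ and $s_1$, and it is locally constant. It changes sign with $o$, and it vanishes if $K(c)$ is empty. We obtain a continuous map
\[ \nu:\cW^{\hyp}\to(\tilde\Lambda\times\ZZ)/\pm\;=\;\Lambda\sqcup\bigsqcup_{w\ge 1}\tilde\Lambda,\qquad
\nu(c)=\big[(L_{c(t_*)},o),\,w(c,o)\big]. \]

\begin{lemma}
\label{lemma:nu}
The map $\nu:\cP^{\hyp}\to(\tilde\Lambda\times\ZZ)/\pm$ is a weak homotopy equivalence.
\end{lemma}

\begin{proof}
Consider $\cat:\cZ_{2,2}\to\cW^{\hyp}$. Moving $t_*$ linearly to the first junction, we see that $\nu\circ\cat$ is homotopic to a map of bundles over $\Lambda$. The source fiber is weakly equivalent to $\Omega\SO(2)$, so its components are weakly contractible. By Remark~\ref{remark:insert}, they are permuted simply transitively by inserting loops of $H$ into $\eta$. Inserting a generator of $\pi_1(H)\cong\ZZ$ changes $w$ by $\pm 1$. So the map is a weak equivalence on fibers, and $\nu\circ\cat$ is a weak equivalence.

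By \eqref{equation:catcut}, the map $\Phi\mapsto\cat(\cut(\Phi,t_*(\Phi)))$ is homotopic to the inclusion $\cP^{\hyp}\subset\cW^{\hyp}$, which is an equivalence by Lemma~\ref{lemma:weak}. Thus $\cat$ is both injective and surjective on components and homotopy groups. Hence $\nu$ is a weak equivalence on $\cW^{\hyp}$, and so on $\cP^{\hyp}$.
\end{proof}

Let $\cO\subset\cP$ be the open set of loops for which $K(\Phi)$ is empty. We have $\cP=\cO\cup\cP^{\hyp}$.

\begin{lemma}
\label{lemma:O}
The space $\cO$ is weakly contractible, and $\nu:\cO\cap\cP^{\hyp}\to\Lambda$ is a weak homotopy equivalence.
\end{lemma}

\begin{proof}
For $\Phi\in\cP$ and $0<t<1$, consider the Cayley transform $X=(I+\Phi)(I-\Phi)^{-1}$. The matrix $M=JX$ is symmetric, and
\[ M'=2(I-\Phi^{-1})^{-\top}S\,(I-\Phi^{-1})^{-1}. \]
Let $\cM$ be the convex set of paths $M$ of symmetric matrices on $(0,1)$ such that $M'>0$ and $\sin(\pi t)M$ extends smoothly to $[0,1]$, with a negative definite value at $0$ and a positive definite value at $1$. Give it the $C^\infty$ topology of these extensions.

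The inverse transform is $\Phi=(X-I)(X+I)^{-1}$. It identifies $\cO$ with the set of $M\in\cM$ for which $X(t)=-JM(t)$ never has a real eigenvalue of modulus at least $1$. The matrix $\Phi(t)$ is hyperbolic exactly when $X(t)$ has no eigenvalue on the imaginary axis. In that case $L_{\Phi(t)}$ is the spectral subspace of $X(t)$ for the left half-plane. Let $\mathfrak{h}$ be the set of Hamiltonian matrices with no eigenvalue on the imaginary axis. Let $\cM^{\hyp}$ be the set of $M \in \cM$ with $X(t)\in\mathfrak{h}$ for some $t$.

The scalings $M\mapsto e^{-s}M$ preserve $\cO$ and the set of times at which $X(t)\in\mathfrak{h}$. They send any compact subset of $\cM$ into $\cO$ for large $s$. Indeed, near the endpoints $M$ is definite, so $X$ has imaginary eigenvalues, and elsewhere $M$ is bounded. By Fact~\ref{fact:devices}(b), the inclusions $\cO\subset\cM$ and $\cO\cap\cP^{\hyp}\subset\cM^{\hyp}$ are weak equivalences. This proves the first claim.

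By scaling, the times at which $X(t)\in\mathfrak{h}$ form an interval for every $M\in\cM^{\hyp}$. So $\cM^{\hyp}$ is equivalent to the space of pairs $(M,t)$ with $X(t)\in\mathfrak{h}$. The map $(M,t)\mapsto(t,X(t))$ to $(0,1)\times\mathfrak{h}$ has convex fibers. It has a section, which assigns to $(t_0,X_0)$ the path $JX_0+(\cot\pi t_0-\cot\pi t)I$ and the time $t_0$. So it is a homotopy equivalence.

Finally, $\mathfrak{h}$ is a bundle over $\Lambda$. The fiber over $L_0$ consists of the matrices
$\left(\begin{smallmatrix}A&C\\0&-A^\top\end{smallmatrix}\right)$
with $C$ symmetric and the spectrum of $A$ in the open left half-plane. This set is star shaped about $A=-I$, $C=0$.
\end{proof}

\section{Proof of Theorems~\ref{theo:main} and~\ref{theo:precise}}
\label{section:proofs}

We begin with a step common to both theorems.

\begin{lemma}
\label{lemma:onto}
Every component of $\cP_{n,k}$ contains a loop which can be cut to give a point of some $\cZ_{m_1,m_2}$, with $m_1,m_2\ge n$ and $m_1+m_2=2k$. Two loops which give points in the same component of $\cZ$ are positively homotopic.
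\end{lemma}

\begin{proof}
The first claim follows from Proposition~\ref{prop:create} and Fact~\ref{fact:maslov}. The second follows from \eqref{equation:catcut} and Lemma~\ref{lemma:weak}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:precise}]
Let $n\ge 3$. By Proposition~\ref{prop:flexible}, the space $\cZ_{n,n}$ has at most two components, since $\pi_1(\SO(n))=\ZZ/2$. By Lemma~\ref{lemma:onto}, the same holds for $\cP_{n,n}$. By Lemma~\ref{lemma:parity} there are exactly two, and the parity of $w$ tells which one contains $\Phi_{n,w}$.

Let $n=2$. Extend the function $|w|$ from $\cP^{\hyp}$ to $\cP$ by the value $0$ on $\cO$. It is locally constant. For $l\ge 1$, the set $\{|w|=l\}$ is contained in $\cP^{\hyp}$. By Lemma~\ref{lemma:nu} it is weakly equivalent to $\tilde\Lambda=\Un(2)/\SO(2)\cong\Ss^1\times\Ss^2$.

The set $\{|w|=0\}$ is the union of the open sets $\cO$ and $\cP_0=\cP^{\hyp}\cap\{|w|=0\}$. By Lemmas~\ref{lemma:nu} and~\ref{lemma:O}, the inclusion $\cO\cap\cP_0\subset\cP_0$ is a weak equivalence. A union of two open sets is their homotopy pushout, so $\cO\subset\cO\cup\cP_0$ is a weak equivalence too. Thus $\{|w|=0\}$ is weakly contractible.

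It remains to check that $|w|$ takes the value $l$ on $\Phi_{2,l}$. By \eqref{equation:trace} we have $\Phi_{2,0}\in\cO$. Let $l\ge 1$. The hyperbolic moments of $\Phi_{2,l}$ are the times at which $\tr B(t)<-2$. At these times $A(t)$ is a negative multiple of $R(2\pi lt)$, so we may take $\tilde\rho(t)=\pi+2\pi lt$. In $(0,1)$, this function meets $2\pi\ZZ$ at the $l$ times $t=(2i-1)/(2l)$, $1 \le i \le l$. At each of them
\[ \sin^2(\pi t)\ge\sin^2\frac{\pi}{2l}\ge\frac{1}{l^2},\qquad\text{so}\qquad \tr B(t)\le 2-\frac{b}{l^2}<-2. \]
All $l$ times are therefore hyperbolic moments, and $|w|=l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Items (2) and (3) are contained in Theorem~\ref{theo:precise}. Assume that $k>n$ or $n=1$, and let $m_1,m_2\ge n$ with $m_1+m_2=2k$. By Proposition~\ref{prop:flexible}, the space $\cZ_{m_1,m_2}$ is connected. By Lemma~\ref{lemma:onto}, it suffices to deform the circle action \eqref{equation:standard} to a loop which gives a point of $\cZ_{m_1,m_2}$.

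Set $l=m_1-n+1$, so that $0<l<2(k-n+1)$. Reparametrize the $n$ rotations separately, so that at $t=1/2$ the first has turned by $l\pi$ and each of the others by $\pi$. Then multiply each block on the left by $\diag(e^{\epsilon\psi(t)},e^{-\epsilon\psi(t)})$, where $\psi$ is a bump function with $\psi(1/2)=1$. For small $\epsilon>0$ these deformations preserve positivity. The resulting loop is hyperbolic at $t=1/2$, with unstable subspace $L_0$. The first half of the induced loop in $\Lambda$ has Maslov index $l+n-1=m_1$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:circle}]
By Williamson's normal form, a positive circle action is conjugate in $G$ to a direct sum of rotations with positive integer weights. If its degree is $n$, all the weights equal $1$. Since $G$ is connected, these actions all lie in one component of $\cP_{n,n}$, and there is at least one other component.

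A positive loop traversed twice has degree at least $2n>n$. By Theorem~\ref{theo:main} it is positively homotopic to an action of the form \eqref{equation:standard}, which is effective for $n\ge 2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS}
E.~Alves, V.~Goulart and N.~C.~Saldanha,
Homotopy type of spaces of locally convex curves in the sphere $\Ss^3$,
arXiv:2205.10928.

\bibitem{Arnold}
V.~I.~Arnold,
The Sturm theorems and symplectic geometry,
\emph{Funct. Anal. Appl.} 19 (1985), 251--259.

\bibitem{Bott}
R.~Bott,
On the iteration of closed geodesics and the Sturm intersection theory,
\emph{Comm. Pure Appl. Math.} 9 (1956), 171--206.

\bibitem{Ekeland}
I.~Ekeland,
\emph{Convexity Methods in Hamiltonian Mechanics},
Springer, 1990.

\bibitem{GS1}
V.~Goulart and N.~C.~Saldanha,
Stratification of spaces of locally convex curves by itineraries,
arXiv:1907.01659.

\bibitem{GS2}
V.~Goulart and N.~C.~Saldanha,
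A CW complex homotopy equivalent to spaces of locally convex curves,
arXiv:2112.14539.

\bibitem{LM}
F.~Lalonde and D.~McDuff,
Positive paths in the linear symplectic group,
in \emph{The Arnold--Gelfand Mathematical Seminars}, Birkh\"auser, 1997;
arXiv:dg-ga/9606006.

\bibitem{McDuff}
D.~McDuff,
Hamiltonian $S^1$-manifolds are uniruled,
\emph{Duke Math. J.} 146 (2009), 449--507;
arXiv:0706.0675.

\bibitem{Rantzer}
A.~Rantzer,
On the Kalman--Yakubovich--Popov lemma,
\emph{Systems Control Lett.} 28 (1996), 7--10.

\bibitem{RS}
J.~Robbin and D.~Salamon,
The Maslov index for paths,
\emph{Topology} 32 (1993), 827--844.

\bibitem{Saldanha}
N.~C.~Saldanha,
The homotopy type of spaces of locally convex curves in the sphere,
\emph{Geom. Topol.} 19 (2015), 1155--1203.

\bibitem{Slimowitz}
J.~Slimowitz,
The positive fundamental group of $\Sp(2)$ and $\Sp(4)$,
arXiv:dg-ga/9712003.

\bibitem{WZ}
J.~Wang and Q.~Zhou,
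The positive fundamental group of $\Sp(2n)$,
arXiv:2405.07398.

\end{thebibliography}

\end{document}
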